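\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bE}{\boldsymbol{\epsilon}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
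\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Characterization of the synergy and redundancy attainable in Gaussian and non-Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A partial information decomposition (PID) divides the information that $n$ source variables carry about a target into redundant and synergistic `atoms'. There are now several methods for computing the PID of a given Gaussian system. Much less is known about which decompositions can occur, and what a system must be like to produce a prescribed one. Here we address these questions for any number of sources of any dimension. We show that: (i) the mutual informations between the target and the $2^n$ subsets of sources, over all Gaussian systems with signal-to-noise ratio at most $s$, fill out a convex cone, which we describe exactly by a semidefinite program and by a complete family of linear inequalities; (ii) the ratio $s$ needed for a given atom to dominate is, up to absolute constants, the square of its monotone span program witness size $W$, a quantity from quantum query complexity. This cost is $k(n-k+1)$ for information available to any $k$ sources. It is polynomial in $n$ for almost every atom, but exponential for an explicit atom produced by XOR gates. We then prove that the Gaussian theory governs arbitrary interactions. For any system with a finite-valued target whose Gibbs samplers relax in time $\tau$, all $2^n$ mutual informations are reproduced, to within any fixed fraction of the total, by a Gaussian system with $s=O(n\tau)$. Finally, a linear network of bounded gain can concentrate its transfer entropy on an atom only within distance $O(1/W)$ of instability, and this order is attained.
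\end{abstract}

\section{Introduction}
Two variables can together say more about a third than the sum of what they say separately. They can also repeat each other. The partial information decomposition (PID) of Williams and Beer \cite{Williams10} extends this distinction between synergy and redundancy to $n$ `sources' $\bY_1,\ldots,\bY_n$ and a `target' $\bX$. It has one term, or `atom', for each possible answer to the question of which sets of sources have access to a piece of information.

Barrett \cite{Barrett15} showed that synergy is common even in linear Gaussian systems. He also showed that, for two sources and a univariate target, the leading definitions all reduce to the minimum mutual information (MMI) PID. The problem of defining and computing Gaussian PIDs for multivariate targets and many sources has since seen much progress \cite{Venkatesh23,Lyu26,Sheelo26,Kolchinsky26}. That work takes a system as given and returns a decomposition. The converse problem is to determine which patterns of information sharing a given kind of system can produce. It lies behind the debates over whether synergy is evidence of higher-order mechanisms \cite{Rosas22}, and over why it is often found near critical points \cite{Marinazzo19}.

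Existing answers concern particular summaries. Barrett \cite{Barrett15} computed the net synergy of three univariate Gaussian variables. For larger Gaussian systems, Caprioglio et al.~\cite{Caprioglio25} gave conditions on the signs of weak correlations under which the O-information, a single index of the balance between redundancy and synergy, is negative. Abril-Berm\'udez et al.~\cite{Abril26} showed that one shared component cannot make it negative, and Liardi et al.~\cite{Liardi26} showed that it is negative on average for large random systems. In regression, eigenvalues of the covariance matrix are known to bound how far explained variance can depart from submodularity \cite{Das11,Thiery21}. To our knowledge there has been no description of the whole set of attainable patterns.

Here we give such a description. Some constraint on the system is needed, because noiseless linear secret sharing realizes every atom (see e.g.~\cite{Karchmer93,Csirmaz13}). We therefore fix the signal-to-noise ratio $s$. After two motivating examples (Section \ref{sec:price}), we determine exactly which collections of mutual informations are attainable at each $s$, up to taking limits (Section \ref{sec:cone}). In Section \ref{sec:cost} we derive our key result: for every $n$ and every atom $f$, the ratio needed for $f$ to hold half of the information lies between $W(f)^2/16-1$ and $16W(f)^2$. Here $W(f)$ is the monotone version of the adversary bound from quantum computing. In Section \ref{sec:general} we remove the Gaussian assumption, and find that the same quantity determines how slowly \textit{any} system exhibiting $f$ must relax, up to a factor $n$ that cannot be removed. Section \ref{sec:dyn} gives the corresponding law for transfer entropy. We close by discussing what these results do and do not imply for the interpretation of synergy in data.

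\section{Notation and preliminaries} \label{sec:prelims}
Let $N=\{1,\ldots,n\}$. We write $\bY$ for the concatenation of all sources, and $\bY_S$ for those with indices in $S\subseteq N$. Vectors $\ba$ and matrices $\Sigma$ are divided into blocks in the same way, giving $\ba_S$ and $\Sigma_{SS}$. A vector is `supported on $S$' if its other blocks vanish. The identity is $\Id$, and $A\preceq B$ means that $B-A$ is positive semidefinite. The \textit{information profile} of a system is the set function
\begin{equation}
\cI(S)=I(\bX;\bY_S)\,.
\end{equation}

An \textit{atom} $f$ is a non-empty family of non-empty subsets of $N$ that is closed under taking supersets. It stands for information available to the sets in $f$ and to no others. Thus $f=\{N\}$ is pure $n$-way synergy, and the family of all non-empty sets is pure redundancy. A non-negative PID consists of numbers $\Pi(f)\geq0$ with $\cI(S)=\sum_{f\ni S}\Pi(f)$. We define the \textit{share} of $f$ in a non-zero profile by
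\begin{equation}
\delta_f(\cI)=\frac{1}{\cI(N)}\max\Big\{0,\ \min_{S\in f}\cI(S)-\max_{T\notin f}\cI(T)\Big\}\,. \label{eq:share}
\end{equation}
In the MMI PID, $\Pi(f)$ is the length of the set of $t>0$ for which $\{S:\cI(S)\geq t\}=f$. So $\delta_f$ is exactly the fraction of the total information that this PID assigns to $f$. Upper bounds on $\delta_f$ also constrain every other non-negative PID: if $\Pi(f)\geq(1-\eta)\cI(N)$, then $\delta_f\geq1-2\eta$.

Let $\Sigma(\bY)$ and $\Sigma(\bY|\bX)$ denote covariance and conditional covariance. A jointly Gaussian system has \textit{signal-to-noise ratio at most $s$} if, in suitable coordinates for each source,
\begin{equation}
\Id\preceq\Sigma(\bY|\bX)\preceq\Sigma(\bY)\preceq(1+s)\Id\,. \label{eq:snr}
\end{equation}
Equivalently $\bY=\bZ+\bE$, where $\bE$ is unit white noise independent of $(\bX,\bZ)$, and $\Sigma(\bZ)\preceq s\Id$. Every non-singular Gaussian system satisfies \eqref{eq:snr} with $1+s$ equal to the condition number of its joint covariance matrix. Throughout, $s>0$ and $\kappa=1+s$.

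For a positive definite $\Sigma$ and a vector $\ba$, define
\begin{equation}
v_{\Sigma,\ba}(S)=\ba_S\trans\Sigma_{SS}^{-1}\ba_S\,,\qquad
\cK_s=\{v_{\Sigma,\ba}:\ \Id\preceq\Sigma\preceq\kappa\Id\}\,,
\end{equation}
with $v_{\Sigma,\ba}(\emptyset)=0$ and with blocks of any dimensions. When $\ba$ is the covariance of $\bY$ with a univariate target, $v=v_{\Sigma,\ba}$ is the reduction in variance, considered in \cite{Barrett15} as an alternative to Shannon information. Let $\bbeta_S$ be the regression vector $\Sigma_{SS}^{-1}\ba_S$, padded with zeros, and let $\brho_S=\ba-\Sigma\bbeta_S$. Then $\bbeta_S$ is supported on $S$ and $\brho_S$ on $N\setminus S$. We use the standard least-squares identities
\begin{align}
v(S)&=\ip{\ba}{\bbeta_S}=\ip{\bbeta_S}{\Sigma\bbeta_S}=v(N)-\ip{\brho_S}{\Sigma^{-1}\brho_S}\,,\label{eq:ls1}\\
v(S)&=\max_{\bw\text{ supported on }S}\big[2\ip{\ba}{\bw}-\ip{\bw}{\Sigma\bw}\big]=\min_{\bxi:\ \bxi_S=\ba_S}\ip{\bxi}{\Sigma^{-1}\bxi}\,.\label{eq:ls2}
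\end{align}
These remain valid when the blocks are Hilbert spaces.

\section{Synergy has a price in Gaussian systems} \label{sec:price}
Consider $n$ univariate sources that are equally correlated with the target, so that $\ba=\one$, the vector of ones. Suppose first that their fluctuations cancel when all of them are summed, $\Sigma=\Id+s(\Id-\one\one\trans/n)$. A set of $k$ sources then has
\begin{equation}
v(S)=\frac{k}{1+s(n-k)/n}\,,
\end{equation}
and the share of pure synergy is $(1+s)/(n+s)$. Suppose instead that they have one common component, $\Sigma=\Id+s\one\one\trans/n$. Now $v(S)=k/(1+sk/n)$, and the share of pure redundancy is again $(1+s)/(n+s)$. In both cases the atom dominates only once $s$ is of order $n$. We will see that no Gaussian system does better.

The agreement between the two examples reflects a general symmetry:
\begin{equation}
v\in\cK_s\quad\Longrightarrow\quad v^*\in\cK_s\,,\qquad\text{where } v^*(S)=v(N)-v(N\setminus S)\,. \label{eq:mirror}
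\end{equation}
To see this, put $\bxi=\ba-\bw$ in the second formula of \eqref{eq:ls2}, applied to $N\setminus S$, and compare with the first formula. This gives $v^*=v_{\Sigma^{-1},\Sigma^{-1}\ba}$, and $\kappa\Sigma^{-1}$ has its spectrum in $[1,\kappa]$. The map $v\mapsto v^*$ exchanges synergy with redundancy (compare \cite{Hall08,Rosas24}). So at any given $s$, each pattern of synergy is exactly as attainable as the mirror pattern of redundancy.

\section{Information profiles of Gaussian systems} \label{sec:cone}

\subsection{The set of attainable profiles}
In this section $P_i$, $Q$ and $\Gamma$ are real $2^n\times2^n$ matrices indexed by subsets of $N$. Let $D_i$ be the diagonal matrix with $D_i(S,S)=1+s$ if $i\in S$, and $D_i(S,S)=1$ otherwise. A symmetric $Q$ is `conditionally negative' if $\bc\trans Q\bc\leq0$ whenever $\one\trans\bc=0$.

\medskip\noindent\textbf{Theorem 1.} \textit{For a set function $v$ with $v(\emptyset)=0$, the following are equivalent.}
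\begin{itemize}
\item[(a)] \textit{$v$ is a limit of information profiles of Gaussian systems with signal-to-noise ratio at most $s$, the target and sources having arbitrary dimensions.}
\item[(b)] \textit{$v\in\cK_s$.}
\item[(c)] \textit{There are $P_1,\ldots,P_n\succeq0$ and a conditionally negative $Q$ such that}
\begin{equation}
\sum_{i=1}^n(D_iP_i)(S,T)=s\,v(S)+Q(S,T)\qquad\textit{for all }S,T\,. \label{eq:sdp}
\end{equation}
\item[(d)] \textit{$\sum_S(\Gamma\one)(S)\,v(S)\geq0$ for every $\Gamma$ satisfying}
\begin{equation}
\one\trans\Gamma\one=0\,,\qquad\Gamma+\Gamma\trans\succeq0\,,\qquad D_i\Gamma+\Gamma\trans D_i\succeq0\quad(i\in N)\,. \label{eq:dual}
\end{equation}
\end{itemize}
\textit{In particular $\cK_s$ is a closed convex cone. It is unchanged if the blocks in its definition are restricted to dimension $2^n$, or are allowed to be Hilbert spaces.}

\medskip
The antisymmetric part of \eqref{eq:sdp} is a Loewner-matrix condition of the kind used by Agler, McCarthy and Young \cite{Agler12} for operator monotone functions of several variables. The step from (c) to (b) below is a realization argument in that tradition. The symmetric part of \eqref{eq:sdp} is what encodes $s$.

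\medskip
\underline{Proof:} \textit{(b) implies (c).} Here the blocks may be Hilbert spaces. Let $P_i(S,T)$ be the inner product of the $i$th blocks of $\bbeta_S+\brho_S$ and $\bbeta_T+\brho_T$, so that $P_i\succeq0$. Put
\begin{equation}
\bp_S=\kappa\bbeta_S+\brho_S-\ba\,,\qquad\bq_S=\ba-\bbeta_S-\brho_S\,. \label{eq:pq}
\end{equation}
Then $\bp_S+\bq_S=s\bbeta_S$. Because $\bbeta_S$ and $\brho_S$ have complementary supports,
\begin{equation}
\sum_i(D_iP_i)(S,T)=\ip{\kappa\bbeta_S+\brho_S}{\bbeta_T+\brho_T}=\ip{\ba+\bp_S}{\ba-\bq_T}\,. \label{eq:gram}
\end{equation}
Since $\ip{\ba}{\bp_S}=s\,v(S)-\ip{\ba}{\bq_S}$, equation \eqref{eq:sdp} holds with
\begin{equation}
Q(S,T)=|\ba|^2-\ip{\ba}{\bq_S}-\ip{\ba}{\bq_T}-\ip{\bp_S}{\bq_T}\,.
\end{equation}
Now $\bp_S=(\kappa\Id-\Sigma)\bbeta_S$ and $\bq_T=(\Sigma-\Id)\bbeta_T$, and $(\kappa\Id-\Sigma)(\Sigma-\Id)\succeq0$. Hence $Q$ is symmetric and conditionally negative.

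\textit{(c) implies (b).} Write each $P_i$ as the Gram matrix of vectors $\bx_{S,i}\in\mathbb{R}^{2^n}$. Split $(\bx_{S,1},\ldots,\bx_{S,n})$ into a part supported on $S$, which we call $\bbeta_S$, and a part supported on $N\setminus S$, which we call $\brho_S$. Set $\ba=\brho_\emptyset$, and define $\bp_S,\bq_S$ by \eqref{eq:pq}. Then $\bp_\emptyset=\bq_\emptyset=0$ and \eqref{eq:gram} holds. Comparing it with \eqref{eq:sdp} gives
\begin{equation}
\ip{\bp_S}{\bq_T}=-Q(S,T)+Q(S,\emptyset)+Q(\emptyset,T)-Q(\emptyset,\emptyset)\,.
\end{equation}
The right-hand side is a positive semidefinite matrix, so it equals $\ip{\bg_S}{\bg_T}$ for some vectors $\bg_S$ in an auxiliary space. Every $(\bp_S,-\bg_S)$ is therefore orthogonal to every $(\bq_T,\bg_T)$. The orthogonal projection onto the span of the latter vectors sends $(s\bbeta_S,0)$ to $(\bq_S,\bg_S)$. Its upper left block $F$ thus satisfies $0\preceq F\preceq\Id$ and $sF\bbeta_S=\bq_S$.

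Set $\Sigma=\Id+sF$. Then $\Sigma\bbeta_S=\ba-\brho_S$, so $\bbeta_S$ is the regression vector for $(\Sigma,\ba)$, and $v_{\Sigma,\ba}(S)=\ip{\ba}{\bbeta_S}$. Subtracting the $(\emptyset,S)$ entry of \eqref{eq:sdp} from its $(S,\emptyset)$ entry gives $s\,v(S)=\ip{\ba}{\bp_S+\bq_S}=s\ip{\ba}{\bbeta_S}$. Hence $v=v_{\Sigma,\ba}$, with blocks of dimension $2^n$.

\textit{(c) is equivalent to (d).} Let $\mathcal{C}$ be the convex cone of matrices $\sum_iD_iP_i-Q$, with $P_i\succeq0$ and $Q$ conditionally negative. Suppose such a matrix is zero. The last step then applies with $v=0$, and gives $\ba\trans\Sigma^{-1}\ba=0$. So $\ba$, all $\bbeta_S$ and all $\brho_S$ vanish, and with them the $P_i$ and $Q$. Thus $\mathcal{C}$ is the image of a closed cone under a linear map that annihilates no non-zero element of it, and so $\mathcal{C}$ is closed.

A matrix $\Gamma$ has non-negative trace inner product with all of $\mathcal{C}$ exactly when \eqref{eq:dual} holds. Indeed, the last condition comes from the $P_i$. The first two are necessary, by taking $Q=\pm\one\one\trans$ and $Q=-\bc\bc\trans$. They are sufficient because they make $\Gamma+\Gamma\trans$ positive semidefinite with $\one$ in its kernel. Condition (c) says that $s\,v\one\trans\in\mathcal{C}$, and by the separating hyperplane theorem this is (d). It follows that $\cK_s$ is a closed convex cone.

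\textit{(a) implies (b).} Write $\Sigma(\bY)-\Sigma(\bY|\bX)=\sum_j\ba_j\ba_j\trans$, and let $\Sigma_t=(1-t)\Sigma(\bY|\bX)+t\Sigma(\bY)$. Then
\begin{equation}
\cI(S)=\frac12\int_0^1\frac{\mathrm{d}}{\mathrm{d}t}\log\det(\Sigma_t)_{SS}\,\mathrm{d}t=\frac12\int_0^1\sum_jv_{\Sigma_t,\ba_j}(S)\,\mathrm{d}t\,.
\end{equation}
By \eqref{eq:snr} the integrand lies in the closed convex cone $\cK_s$. Hence so does $\cI$, and any limit of such profiles.

\textit{(b) implies (a).} Let $v=v_{\Sigma,\ba}$ and $\Sigma'=(1-\eta)\Sigma+\eta\Id$, with $0<\eta<1$. Take a standard normal $X$, and let $\bY$ be $\sqrt{2/m}\,\ba X$ plus independent Gaussian noise of covariance $\Sigma'$. For large $m$ this system satisfies \eqref{eq:snr}, and
\begin{equation}
\cI(S)=\tfrac12\log\big[1+2v_{\Sigma',\ba}(S)/m\big]\,. \label{eq:weak}
\end{equation}
Stacking $m$ independent copies preserves \eqref{eq:snr} and multiplies $\cI$ by $m$. Now let $m\to\infty$, and then $\eta\to0$. QED.

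\medskip
Thus Shannon information about a multivariate target and reduction in variance of a univariate target generate the same cone. By \eqref{eq:weak}, every share attained in $\cK_s$ is also approached by the Shannon information about a univariate target.

\subsection{Sharp bounds on pure synergy and net synergy}
Let $C=n(1+s)/(n+s)$. If $\Sigma=\Id+M$ with $0\preceq M\preceq s\Id$, then $\Sigma\preceq C(\Id+M/n)$, as one checks on each eigenvalue. Also $M/n\preceq\mathrm{diag}(M_{11},\ldots,M_{nn})$. So $\Sigma$ is at most $C$ times its block diagonal part, and inverting gives $\sum_iv(\{i\})\leq Cv(N)$. By Theorem 1 and \eqref{eq:mirror}, every Gaussian system obeying \eqref{eq:snr} has
\begin{equation}
\sum_i\cI(\{i\})\leq C\,\cI(N)\,,\qquad\sum_i\big[\cI(N)-\cI(N\setminus\{i\})\big]\leq C\,\cI(N)\,.
\end{equation}
Both examples of Section \ref{sec:price} are therefore optimal. For two sources we obtain a sharp bound on the net synergy studied in \cite{Barrett15}, valid in all dimensions:
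\begin{equation}
\big|I(\bX;\bY_1,\bY_2)-I(\bX;\bY_1)-I(\bX;\bY_2)\big|\leq\frac{s}{s+2}\,I(\bX;\bY_1,\bY_2)\,.
\end{equation}

\section{The cost of an atom} \label{sec:cost}

\subsection{Definition of witness size}
A \textit{witness system} for an atom $f$ consists of vectors $\bu_S$ ($S\in f$) and $\br_T$ ($T\notin f$), in a direct sum of $n$ real Hilbert spaces, such that
\begin{equation}
\bu_S\text{ is supported on }S\,,\qquad\br_T\text{ is supported on }N\setminus T\,,\qquad\ip{\bu_S}{\br_T}=1\,. \label{eq:witness}
\end{equation}
The \textit{witness size} $W(f)\geq1$ is the least possible value of $\max_S|\bu_S|\cdot\max_T|\br_T|$. We rescale so that $|\bu_S|^2,|\br_T|^2\leq W(f)$. Only Gram matrices matter, so finite dimensions suffice and the minimum is attained. It is also enough to supply vectors for the minimal sets in $f$ and the maximal sets outside $f$.

This is the witness size of the best monotone span program for $f$ \cite{Karchmer93,Reichardt08,Jeffery19}. In \eqref{eq:witness} only the blocks $i\in S\setminus T$ contribute. If the blocks $i\in T\setminus S$ are allowed to contribute too, one obtains the general adversary bound, which equals the quantum query complexity of $f$ up to constants \cite{Hoyer07,Reichardt11}. So every quantum query lower bound for $f$ is, up to a constant, a lower bound on $W(f)$. We will not need this fact.

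\subsection{The threshold law}
Let $\Phi_f(s)$ be the supremum of $\delta_f(\cI)$ over Gaussian systems with signal-to-noise ratio at most $s$. By Theorem 1 it is the supremum of $\delta_f$ over $\cK_s$, and it is the same whether or not the target is required to be univariate.

\medskip\noindent\textbf{Theorem 2.} \textit{For every $n$, every atom $f$ and every $s>0$,}
\begin{equation}
1-\frac{2W(f)}{\sqrt s}\ \leq\ \Phi_f(s)\ \leq\ \frac{2\sqrt{1+s}}{W(f)}\,. \label{eq:law}
\end{equation}

\medskip
\underline{Proof:} Write $W=W(f)$. For the upper bound, let $v=v_{\Sigma,\ba}\in\cK_s$ with $v(N)=1$. Suppose that $v\geq v_1$ on $f$ and $v\leq v_0$ off $f$, where $0<v_0<v_1\leq1$. The vectors $\bbeta_S/v(S)$ and $\brho_T$ have the supports required in \eqref{eq:witness}. By \eqref{eq:ls1} their squared norms are at most $1/v_1$ and $\kappa$ respectively. Their inner product is
\begin{equation}
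\frac{\ip{\bbeta_S}{\brho_T}}{v(S)}=1-\ip{\bx_S}{\by_T}\,,\qquad
\bx_S=\frac{(v_0v_1)^{1/4}\,\Sigma^{1/2}\bbeta_S}{v(S)}\,,\qquad\by_T=\frac{\Sigma^{1/2}\bbeta_T}{(v_0v_1)^{1/4}}\,.
\end{equation}
Both $|\bx_S|^2$ and $|\by_T|^2$ are at most $\theta=\sqrt{v_0/v_1}<1$. This lets us cancel the unwanted factor exactly with a geometric series. Define $\varphi(\bx)=\bigoplus_{k\geq0}\bx^{\otimes k}$, so that $\ip{\varphi(\bx)}{\varphi(\by)}=1/(1-\ip{\bx}{\by})$. Then
\begin{equation}
\bu_S=\frac{\bbeta_S}{v(S)}\otimes\varphi(\bx_S)\,,\qquad\br_T=\brho_T\otimes\varphi(\by_T)
\end{equation}
form a witness system, with blocks inherited from the first factor. Therefore
\begin{equation}
W\leq\frac{\sqrt{\kappa/v_1}}{1-\theta}=\frac{\sqrt\kappa}{\sqrt{v_1}-\sqrt{v_0}}\leq\frac{2\sqrt\kappa}{v_1-v_0}\,.
\end{equation}
If $\delta_f(v)>0$ we can take $v_1-v_0$ arbitrarily close to $\delta_f(v)$, and the upper bound follows.

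For the lower bound we may assume $\sqrt s\geq W$. Take an optimal witness system, and let $R$ be the orthogonal projection onto the span of the differences $\br_T-\br_{T'}$. The vector $\ba=(\Id-R)\br_T$ does not depend on $T$. We have $R\bu_S=0$, $\ip{\bu_S}{\ba}=1$ and $|\ba|^2\leq W$. Set
\begin{equation}
\Sigma=\Id+\sqrt s\,\ba\ba\trans+sR\,,\qquad v=\sqrt s\,v_{\Sigma,\ba}\,. \label{eq:construction}
\end{equation}
Since $R\ba=0$ and $\sqrt s\,|\ba|^2\leq s$, we have $v\in\cK_s$. Also $v(N)=\sqrt s|\ba|^2/(1+\sqrt s|\ba|^2)<1$. For $S\in f$, take $\bw$ in \eqref{eq:ls2} to be the best multiple of $\bu_S$:
\begin{equation}
v(S)\geq\frac{\sqrt s}{\ip{\bu_S}{\Sigma\bu_S}}\geq\frac{\sqrt s}{W+\sqrt s}\geq1-\frac{W}{\sqrt s}\,.
\end{equation}
For $T\notin f$, the vector $\bxi=\ba-\br_T=-R\br_T$ agrees with $\ba$ on $T$. So \eqref{eq:ls2} gives $v(T)\leq\sqrt s\,W/(1+s)\leq W/\sqrt s$. Hence $\delta_f(v)\geq1-2W/\sqrt s$. QED.

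\medskip
We call $W(f)^2$ the \textit{cost} of $f$. Well below this signal-to-noise ratio, no Gaussian system of any dimension gives $f$ an appreciable share. Well above it, some system gives $f$ nearly everything.

\subsection{Example 1: Threshold atoms and typical atoms}
Let $f_k$ consist of all sets of at least $k$ sources. We show that
\begin{equation}
W(f_k)^2=k(n-k+1)\,. \label{eq:threshold}
\end{equation}
This agrees with the known value of the adversary bound \cite{Reichardt09}. Pure synergy and pure redundancy thus cost $n$, while information available to any majority costs about $n^2/4$.

For the lower bound, choose uniformly a pair $T\subset S=T\cup\{i\}$ with $|S|=k$. Only block $i$ contributes to $\ip{\bu_S}{\br_T}=1$. Given $S$, the index $i$ is uniform on $k$ values, and given $T$ it is uniform on $n-k+1$ values. The Cauchy--Schwarz inequality gives $1\leq W^2/[k(n-k+1)]$.

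For the upper bound we give a construction that applies to any atom. Fix sizes $p$ and $q$, and put $c=\max\{q-p+1,0\}$ and $b=c-(q-p+1)\geq0$. Take $S\in f$ of size $p$ and $T\notin f$ of size $q$, and let $j=|S\setminus T|\geq1$. There are $j\binom{j+c-1}{c}$ pairs $(i,C)$ with $i\in S\setminus T$ and $C$ a $c$-element subset of $T\setminus S$. For each of them, the symmetric difference of $S\setminus\{i\}$ and $T\setminus C$ has $2(j-1)-b$ elements. Let $Z$ be the product of independent variables $Z_0,\ldots,Z_c$ on $[0,1]$, where $Z_0$ is uniform and $Z_l$ has density $lz^{l-1}$ for $l\geq1$. Then
\begin{equation}
\Ex Z^{j-1}=\frac1j\prod_{l=1}^c\frac{l}{j+l-1}=\left[j\binom{j+c-1}{c}\right]^{-1}\,.
\end{equation}
For $0\leq t\leq1$ the matrix $t^{|A\triangle B|}$, indexed by $A,B\subseteq N$, is a tensor power of a positive semidefinite matrix. So there are vectors $\phi(A)$ of norm at most 1 with $\ip{\phi(A)}{\phi(B)}=\Ex Z^{(b+|A\triangle B|)/2}$.

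Give block $i$ one copy of this space for every $c$-element set $C$. In position $(i,C)$, let $\bu_S$ equal $\phi(S\setminus\{i\})$ if $i\in S$ and $C\cap S=\emptyset$, and let $\br_T$ equal $\phi(T\setminus C)$ if $i\notin T$ and $C\subseteq T$. All other entries are zero. Then \eqref{eq:witness} holds for sets of these two sizes, and
\begin{equation}
|\bu_S|^2\leq p\binom{n-p}{c}\,,\qquad|\br_T|^2\leq(n-q)\binom{q}{c}\,.
\end{equation}
Taking $p=k$ and $q=k-1$ gives $c=0$, and completes the proof of \eqref{eq:threshold}.

By a theorem of Korshunov \cite{Korshunov81}, the proportion of antichains in $2^N$ all of whose members have size within $3/2$ of $n/2$ tends to 1. Apply this both to the minimal sets in $f$ and to the maximal sets outside $f$. For almost every atom there are then at most 16 relevant pairs $(p,q)$, all with $c\leq4$. The direct sum of the corresponding constructions gives $W(f)=O(n^5)$. So, although the number of atoms is doubly exponential in $n$, \textit{almost every atom has polynomial cost}.

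\subsection{Example 2: An atom of exponential cost}
No atom costs more than $O((4/3)^n)$. To see this, take planar vectors $\alpha_1,\gamma_1,\alpha_0,\gamma_0$ of squared length $2/\sqrt3$, at angles $0^\circ,30^\circ,60^\circ,90^\circ$ respectively. Then $\ip{\alpha_x}{\gamma_y}=1-x(1-y)$. For $i\in S$ let the $i$th block of $\bu_S$ be $\bigotimes_{l<i}\alpha_{[l\in S]}$, and for $i\notin T$ let that of $\br_T$ be $\bigotimes_{l<i}\gamma_{[l\in T]}$. Only the least element of $S\setminus T$ contributes to the inner product, and it contributes 1. Hence $W(f)\leq\sum_{i<n}(2/\sqrt3)^i$, the sum starting at $i=0$.

We now show that exponential cost does occur. The argument combines Grigoriev's treatment of parity constraints \cite{Grigoriev01} with Sherstov's pattern matrix method \cite{Sherstov11}. Related constructions bound the dimension of monotone span programs \cite{Pitassi18,Goos19,Jeffery19}. Here the dimension is unrestricted, so we give a direct proof.

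Take a 3-regular expander graph on $m\geq6$ vertices. That is, every set $U$ of at most $m/2$ vertices has an edge boundary $\partial U$ of size at least $h|U|$, with $h>0$ fixed \cite{Hoory06}. Let $X$, and two variables $t_{e,0},t_{e,1}$ for each edge $e$, be independent fair bits. For each vertex $w$, each choice $\sigma$ of one bit $\sigma_e$ per edge at $w$, and each bit $b$, there is a source
\begin{equation}
Y_{w,\sigma,b}=bX+\sum_{e\ni w}t_{e,\sigma_e}\pmod2\,.
\end{equation}
There are $n=16m$ sources. By linearity, each set of them either determines $X$ or is independent of it. The sets that determine $X$ form an atom $f$, and its share in this system is 1. We claim that
\begin{equation}
W(f)\geq2^{1+hk/2}=2^{\Omega(n)}\,,\qquad\text{where }k=m/2-2\,. \label{eq:exp}
\end{equation}

\underline{Proof:} Let $\sigma$ now assign a bit to every edge, and let $c$ assign bits of odd sum to the vertices. The set $S(\sigma,c)=\{(w,\sigma|_w,c_w)\}_w$ belongs to $f$, because its sources sum to $X$. For bits $y=(y_{e,0},y_{e,1})_e$, let $T(y)$ consist of those $(w,\sigma',b)$ with $b=\sum_{e\ni w}y_{e,\sigma'_e}$. These sources are unchanged by $(X,t)\mapsto(X+1,t+y)$, so $T(y)\notin f$. Choose $\sigma$, $c$ and $y$ independently and uniformly, and define
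\begin{equation}
\chi_U=(-1)^{\sum_{w\in U}c_w}\prod_{e\in\partial U}(-1)^{y_{e,\sigma_e}}=\prod_{w\in U}\chi_{\{w\}}\,,\qquad\psi=\sum_{|U|\leq k}\chi_U\,.
\end{equation}
Averaging over $y$ gives $\Ex\psi=1$. The member of $S(\sigma,c)$ at $w$ lies outside $T(y)$ exactly when $\chi_{\{w\}}=-1$. In that case $\psi$ equals
\begin{equation}
\psi_w=\psi\,\frac{1-\chi_{\{w\}}}{2}=\frac12\sum_{U\not\ni w,\ |U|=k}\big(\chi_U-\chi_{U\cup\{w\}}\big)\,, \label{eq:psiw}
\end{equation}
where all the smaller sets have cancelled in pairs. Take an optimal witness system. Write $\bu_i$ and $\br_i$ for the $i$th blocks of $\bu_{S(\sigma,c)}$ and $\br_{T(y)}$, and $w(i)$ for the vertex of source $i$. Multiplying \eqref{eq:witness} by $\psi$ and averaging gives
\begin{equation}
1=\sum_i\Ex_y\ip{F_i(y)}{\br_i}\,,\qquad F_i(y)=\Ex_{\sigma,c}\big[\psi_{w(i)}\bu_i\big]\,. \label{eq:avg}
\end{equation}
Let $\hat\bu_{i,U}(\sigma)=\Ex_c[(-1)^{\sum_{w\in U}c_w}\bu_i]$. Then
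\begin{equation}
F_i(y)=\frac12\sum_U\pm\sum_{\omega\in\{0,1\}^{\partial U}}2^{-|\partial U|}\,\Ex\big[\hat\bu_{i,U}\,\big|\,\sigma|_{\partial U}=\omega\big]\prod_{e\in\partial U}(-1)^{y_{e,\omega_e}}\,,
\end{equation}
where $U$ runs over the sets appearing in \eqref{eq:psiw}, all of size $k$ or $k+1<m/2$. The graph is connected, so distinct sets of size below $m/2$ have distinct boundaries. The characters of $y$ in this sum are therefore orthonormal. The functions $(-1)^{\sum_{w\in U}c_w}$ are also orthonormal, since no two of the sets are complementary. By Jensen's and Bessel's inequalities,
\begin{equation}
\Ex|F_i|^2\leq\frac14\sum_U2^{-|\partial U|}\,\Ex|\hat\bu_{i,U}|^2\leq\frac14\,2^{-hk}\,\Ex|\bu_i|^2\,.
\end{equation}
Applying Cauchy--Schwarz to \eqref{eq:avg} gives $1\leq\frac12\,2^{-hk/2}\,W(f)$. QED.

\medskip
So there is a pattern of synergy that XOR gates produce with one bit per source, and that no Gaussian system approaches without an exponentially large signal-to-noise ratio.

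\section{Non-Gaussian systems} \label{sec:general}
We now let the sources be arbitrary random variables, and let the target $X$ take finitely many values. For a law $\mu$ of $\bY$, let $\tau(\mu)$ be the least $\tau\geq1$ such that
\begin{equation}
\Ex\,\Var\big(g\,|\,\bY_{N\setminus U}\big)\leq\tau\sum_{i\in U}\Ex\,\Var\big(g\,|\,\bY_{N\setminus\{i\}}\big) \label{eq:gap}
\end{equation}
for all $U\subseteq N$ and $g\in L^2(\mu)$. This is the worst relaxation time (inverse spectral gap) of the Gibbs sampler that resamples each source in $U$ at unit rate while the others are clamped. The \textit{relaxation time of the system} is the supremum of $\tau(\mu)$ over the laws of $\bY$ obtained by reweighting the outcomes of $X$, i.e.~by applying a field to the target.

For example, consider an Ising model whose coupling matrix has its eigenvalues in an interval of length $1-\epsilon$, with one spin as the target and the rest as sources. Eldan, Koehler and Zeitouni \cite{Eldan22} showed that its Gibbs sampler has relaxation time at most $1/\epsilon$ in every external field. Clamping spins gives a model of the same kind, and dropping $X$ from the conditioning can only increase the right-hand side of \eqref{eq:gap}. So this system has relaxation time at most $1/\epsilon$.

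\medskip\noindent\textbf{Theorem 3.} \textit{(a) Let $\cI$ be the information profile of any system with relaxation time at most $\tau$. For every $\eta>0$ there is a $v\in\cK_{n\tau/\eta}$ with}
\begin{equation}
|v(S)-\cI(S)|\leq\eta\,\cI(N)\qquad\textit{for all }S\subseteq N\,. \label{eq:approx}
\end{equation}
\textit{(b) Conversely, if $\tau>1+s$, every $v\in\cK_s$ is a limit of multiples of information profiles of systems with a binary target and relaxation time at most $\tau$.}

\medskip
\underline{Proof:} (a) We first treat reduction in variance. Suppose $\tau(\mu)\leq\tau$. Let $E_S$ be conditional expectation given $\bY_S$, an orthogonal projection on $L^2(\mu)$. For $h$ of mean zero put $\nu(S)=\|E_Sh\|^2$. Define
\begin{equation}
\Delta_i=\Id-E_{N\setminus\{i\}}\,,\qquad L_U=\sum_{i\in U}\Delta_i\,,\qquad Jg=(\Delta_1g,\ldots,\Delta_ng)\,.
\end{equation}
The operator $L_U$ vanishes on the range of $E_{N\setminus U}$. By \eqref{eq:gap}, it is at least $1/\tau$ on the orthogonal complement. If $J_U$ denotes the blocks of $J$ in $U$, then $J_U^*J_U=L_U\preceq n\Id$.

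Let $\epsilon=\eta/\tau$. We use $\Sigma=\epsilon\Id+JJ^*$ as a covariance, with blocks $L^2(\mu)$, and take $\ba=Jh$. The spectrum of $\Sigma/\epsilon$ lies in $[1,1+n\tau/\eta]$. So by Theorem 1, $\tilde v=v_{\Sigma,\ba}$ belongs to $\cK_{n\tau/\eta}$. Moreover
\begin{equation}
\tilde v(U)=\ip{h}{J_U^*(\epsilon\Id+J_UJ_U^*)^{-1}J_Uh}=\ip{h}{L_U(\epsilon\Id+L_U)^{-1}h}\,.
\end{equation}
The last operator vanishes on the range of $E_{N\setminus U}$, and lies between $1/(1+\eta)$ and $1$ on its complement. Hence
\begin{equation}
\tilde v(U)=\nu(N)-\nu(N\setminus U)-e(U)\,,\qquad0\leq e(U)\leq\eta\,\nu(N)\,.
\end{equation}
By \eqref{eq:mirror}, the function $\tilde v^*(S)=\nu(S)+e(N\setminus S)-e(N)$ is in $\cK_{n\tau/\eta}$ too. Thus $\nu$ has an approximation of the form \eqref{eq:approx}.

We now pass to Shannon information. Let $\pi$ be the law of $X$ and $\mu$ the law of $\bY$. Let $p_x$ be the density with respect to $\mu$ of the law of $\bY$ given $X=x$; it is bounded by $1/\pi(x)$. For $0<t<1$ set
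\begin{equation}
\mu_{x,t}=(1-t+tp_x)\,\mu\,,\qquad h_{x,t}=\frac{p_x-1}{1-t+tp_x}\,.
\end{equation}
The law $\mu_{x,t}$ arises by reweighting $X$, so $\tau(\mu_{x,t})\leq\tau$. Under it, $h_{x,t}$ has mean zero, and its conditional expectation given $\bY_S$ is $(p_{x,S}-1)/(1-t+tp_{x,S})$, where $p_{x,S}=\Ex_\mu[p_x|\bY_S]$. Its reduction in variance is therefore
\begin{equation}
\nu_{x,t}(S)=\int\frac{(p_{x,S}-1)^2}{1-t+tp_{x,S}}\,\mathrm{d}\mu\,.
\end{equation}
Taylor's formula gives $p\log p-p+1=\int_0^1(1-t)(p-1)^2/(1-t+tp)\,\mathrm{d}t$, and so
\begin{equation}
\cI=\sum_x\pi(x)\int_0^1(1-t)\,\nu_{x,t}\,\mathrm{d}t\,. \label{eq:mixture}
\end{equation}
The set functions admitting an approximation \eqref{eq:approx} form a closed convex cone, because $\cK_{n\tau/\eta}$ is one. This cone contains each $\nu_{x,t}$, and hence contains $\cI$.

(b) Let $v=v_{\Sigma,\ba}$ and $\gamma=\mathcal{N}(0,\Sigma)$. We first recall why $\tau(\gamma)\leq\kappa$ (compare \cite{Amit96}). Clamping sources leaves a Gaussian whose covariance has spectrum in $[1,\kappa]$, so it suffices to treat $U=N$. For a linear function $g=\bw\trans\bY$,
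\begin{equation}
\sum_i\|\Delta_ig\|^2=\sum_i\bw_i\trans\big[(\Sigma^{-1})_{ii}\big]^{-1}\bw_i\geq|\bw|^2\geq\Var(g)/\kappa\,.
\end{equation}
Let $O_i$ be the restriction of $E_{N\setminus\{i\}}$ to linear functions. On the Wiener chaos of degree $k\geq1$, $E_{N\setminus\{i\}}$ acts as $O_i^{\otimes k}\preceq O_i\otimes\Id\otimes\cdots\otimes\Id$ \cite{Janson97}. So the same inequality holds in every degree, which proves $\tau(\gamma)\leq\kappa$.

The function $h=\ba\trans\Sigma^{-1}\bY$ has $\|E_Sh\|^2=v(S)$ under $\gamma$. Let $h_\ell$ be its truncation to $[-\ell,\ell]$, which has mean zero. Take $X=\pm1$ with equal probabilities, and give $\bY$ the conditional law $(1+\epsilon Xh_\ell)\gamma$, where $\epsilon\ell<1$. Every reweighted law has density in $[1-\epsilon\ell,1+\epsilon\ell]$ with respect to $\gamma$. Each term of \eqref{eq:gap} is a minimum mean squared error, and so changes by a factor in this interval. The relaxation time is thus at most $\kappa(1+\epsilon\ell)/(1-\epsilon\ell)$. Finally $\cI(S)=\frac12\epsilon^2\|E_Sh_\ell\|^2+O(\epsilon^4)$. Let $\epsilon\to0$, and then $\ell\to\infty$. QED.

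\medskip
Suppose now that a system gives $f$ a share $\delta>0$. With $\eta=\delta/4$, the function $v$ in \eqref{eq:approx} gives $f$ a share of at least $2\delta/5$. Theorem 2 then yields $W(f)^2\leq25(1+4n\tau/\delta)/\delta^2$, and hence
\begin{equation}
\tau\geq\frac{\delta^3\,W(f)^2}{125\,n}\,. \label{eq:slow}
\end{equation}
Let $\tau^*(f)$ be the infimum of the relaxation times of all systems giving $f$ a share of at least $1/2$. Combining \eqref{eq:slow} with part (b) at $s=25W(f)^2$, we obtain
\begin{equation}
\frac{W(f)^2}{1000\,n}\leq\tau^*(f)\leq27\,W(f)^2\,. \label{eq:universal}
\end{equation}
In particular, a system dominated by the majority atom has relaxation time $\Omega(n)$, whatever its interactions. A system dominated by the atom of Example 2 has relaxation time $2^{\Omega(n)}$.

Both ends of \eqref{eq:universal} are attained up to constants, by the two atoms of Section \ref{sec:price}, which each cost $n$. For pure synergy, take $X,Y_1,\ldots,Y_n\in\{\pm1\}$ with probabilities proportional to $1+\frac12xy_1\cdots y_n$. The share is 1. Comparison with the uniform law, which has $\tau=1$, shows as above that the relaxation time is at most 3. For pure redundancy, apply \eqref{eq:gap} to $g=\sum_iE_{\{i\}}h$. This gives $\|g\|^2\leq\tau\sum_i\nu(\{i\})$. Since $\ip{h}{g}=\sum_i\nu(\{i\})$, we get $\sum_i\nu(\{i\})\leq\tau\nu(N)$. By \eqref{eq:mixture} the same holds for $\cI$, and so $\tau^*\geq n/2$.

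\section{Dynamical systems and transfer entropy} \label{sec:dyn}
Consider a stable stationary autoregressive network $\bM_t=A\bM_{t-1}+\bE_t$, driven by unit white Gaussian noise. The target and the sources are disjoint groups of nodes, and any remaining nodes are hidden. With a minus sign denoting the infinite past, the \textit{transfer entropy profile} is
\begin{equation}
\mathcal{T}(S)=I\big(\bX_t;\bY_{S,t}^-\,\big|\,\bX_t^-\big)\,.
\end{equation}
This is half the corresponding Granger causality \cite{Barnett09}. The \textit{distance to instability} of the network is
\begin{equation}
d(A)=\min_\omega\big\|(e^{\mathrm{i}\omega}\Id-A)^{-1}\big\|^{-1}\,,
\end{equation}
which is the operator norm of the smallest complex perturbation of $A$ that destroys stability \cite{Trefethen05}.

\medskip\noindent\textbf{Theorem 4.} \textit{(a) If $\delta_f(\mathcal{T})=\delta>0$, then}
\begin{equation}
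d(A)\leq\frac{2(1+\|A\|)}{\delta\,W(f)}\,.
\end{equation}
\textit{(b) For every atom $f$ and $0<\eta<1$ there is a network with a univariate target, $\|A\|=2$, $\delta_f(\mathcal{T})\geq1-\eta$ and $d(A)\geq\eta/[50\,W(f)]$.}

\medskip
\underline{Proof:} (a) The eigenvalues of the spectral density of $\bM$ lie between $(1+\|A\|)^{-2}$ and $d(A)^{-2}$. The same bounds hold for the covariance of finitely many distinct variables of the process, and for its Schur complements. Fix a number of lags, and condition on those lags of the target. The present of the target and the lags of the sources then satisfy \eqref{eq:snr} after rescaling, with $1+s=(1+\|A\|)^2/d(A)^2$. So each finite-lag profile lies in $\cK_s$. Their limit $\mathcal{T}$ does too, and Theorem 2 applies.

(b) Write $W=W(f)$, and let $m\geq1$ be least such that $s=1+4+\cdots+4^m\geq9W^2/\eta^2$. Then $s\leq37W^2/\eta^2$. Take $\Sigma$ and $\ba$ from \eqref{eq:construction}, so that $\delta_f(v_{\Sigma,\ba})\geq1-2\eta/3$. Write $\Sigma=\Id+sB^2$ with $0\preceq B\preceq\Id$. The unit vector $\be=\ba/|\ba|$ is an eigenvector of $B$ with positive eigenvalue. With independent noise in each equation, and $0<c\leq1$, let
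\begin{gather}
\bH^0_t=\bE^0_t\,,\qquad\bH^j_t=2\bH^{j-1}_{t-1}+\bE^j_t\quad(1\leq j\leq m)\,,\\
\bY_t=B\bH^m_{t-1}+\bE^Y_t\,,\qquad G_t=\be\trans\bH^m_{t-1}+\epsilon^G_t\,,\qquad X_t=cG_{t-1}+\epsilon^X_t\,.
\end{gather}
The process $\bH^m$ is white with covariance $s\Id$. So the pairs $(X_t,\bY_{t-1})$ are independent for different $t$, with $\Sigma(\bY)=\Sigma$ and cross-covariance $csB\be$. Hence
\begin{equation}
\mathcal{T}(S)=-\tfrac12\log\big[1-c^2\,v_{\Sigma,sB\be}(S)/\Var(X_t)\big]\,.
\end{equation}
As $c\to0$ this becomes proportional to $v_{\Sigma,\ba}$, so its share exceeds $1-\eta$ for small $c$. The matrix $A\trans A$ is block diagonal, with non-zero blocks $4\Id$, $B^2+\be\be\trans$ and $c^2$. Thus $\|A\|=2$. Also $A^{m+3}=0$, so the Neumann series gives $1/d(A)<2^{m+3}\leq8\sqrt s<50W/\eta$. QED.

\medskip
The network in (b) is feedforward. It is close to instability because it amplifies transiently, and not because an eigenvalue is near the unit circle.

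\section{Discussion}

\subsection{Summary}
We have determined which patterns of information sharing Gaussian systems can produce. At each signal-to-noise ratio, the closure of the attainable profiles is a convex cone with an exact semidefinite description. This cone is symmetric under exchange of synergy and redundancy, which helps to explain the prevalence of Gaussian synergy observed in \cite{Barrett15}. One number attached to an atom, its witness size $W$, fixes three physical requirements for that atom to dominate. These are a signal-to-noise ratio of order $W^2$ in a Gaussian system, a distance to instability of order $1/W$ in a linear network of bounded gain, and a relaxation time between order $W^2/n$ and order $W^2$ in a system with arbitrary interactions.

\subsection{Application to neuroscience}
Theorem 1 offers a test of linear Gaussian models that does not depend on how many hidden variables they contain. If the noise floor and peak variance of a recording are known, then so is a bound on $s$. A profile outside $\cK_s$ excludes all such models at once, and a matrix $\Gamma$ obeying \eqref{eq:dual} certifies the exclusion. We have not addressed the sampling error of this test.

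Theorem 3 limits what can be inferred in the other direction. The profile of a rapidly relaxing system is always close to that of some linear Gaussian system of moderate signal-to-noise ratio, so the profile alone cannot establish a nonlinear mechanism. This Gaussian system may have sources of higher dimension than the original, and it is not the Gaussian fitted to the observed covariances. There is therefore no conflict with the finding that such fits underestimate synergy \cite{Liardi26}. What a profile can establish is slow relaxation. By \eqref{eq:slow}, a substantial share in an atom of cost much greater than $n$ forces the relaxation time to diverge with system size. This gives a rigorous form to the association between synergy and criticality, and also marks its boundary, since parity needs no slowing down at all.

\subsection{Final remarks}
Our constructions use sources of dimension up to $2^n$, and the program \eqref{eq:sdp} has size exponential in $n$. All the necessary conditions apply to univariate sources, but we have not characterized the smaller set of profiles that such sources attain. For a univariate Gaussian target the profile determines the whole MMI PID. For multivariate targets, decompositions such as those in \cite{Sheelo26,Kolchinsky26} depend on more than the profile, and our results constrain them without determining their range. Finally, the largest cost of an atom lies between $2^{\Omega(n)}$ and $O((4/3)^n)$, and the exact exponent remains open.

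\end{document}
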